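\documentclass{appolb}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Self Duality Meets Unitarity - Why Dipoles Are Not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The kernel of high energy evolution must be self dual, and it must turn probabilities into probabilities. I prove that no evolution of eikonally scattering color dipoles meets both requirements and reduces to JIMWLK for a dilute projectile. This holds for arbitrary vertices and every number of colors, and remains true if dipoles are replaced by any weakly scattering constituents with uncorrelated colors. The proof rests on an inequality for dipole amplitudes which all such states obey and JIMWLK violates. I also show that for a nucleus above an explicit thickness, the large $N_c$ evolution cannot be reproduced by any ensemble of dipoles at any positive rapidity.
\end{abstract}

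\section{Introduction}

The energy of a collision can be raised by boosting either of the two hadrons, and the $S$-matrix does not care which one we choose. Kovner and Lublinsky \cite{duality} turned this observation into a condition on the evolution kernel: it must be self dual. Kovner's lectures \cite{lectures} derive the JIMWLK equation from the wave function of a dilute projectile, and then derive self duality for the complete kernel, Pomeron loops included. They leave open which kernels actually do the job.

There is a second condition. A boosted hadron is still a hadron, so the probabilities in its wave function must stay positive and add up to one. Kovner, Levin and Lublinsky \cite{kll} call this $s$-channel unitarity. Can we have both conditions, and keep the known dilute limit?

In toy models we can \cite{ms,bit,onedim,kll}. These models describe a hadron as a random collection of ``dipoles'' which scatter independently and multiply at a rate that saturates. It is natural to look for the same construction in the real transverse plane, as a completion of Mueller's dipole model \cite{mueller}. Here is what is known.

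Self dual Hamiltonians exist \cite{braun,biit,diamond,ends}. The Braun and Balitsky-Kovchegov (BK) Hamiltonians generate negative probabilities \cite{kll}, and so does the JIMWLK Hamiltonian acting on the Fock states of the dense hadron \cite{klll}. Iancu, Soyez and Triantafyllopoulos \cite{ist}, in the work closest to this one, showed that the Pomeron loop equations cannot come from $1\to2$ splitting and $2\to1$ merging with positive rates. They suggested that the reason is the coherent nature of saturation. This did not close the question. As Avsar pointed out \cite{avsar}, a $2\to1$ vertex fails in the toy models too, although these are perfectly probabilistic. He proposed to use positive $k\to k+1$ vertices built from the dipole swing \cite{swing}. The attempt in \cite{kll} to find a unitary Pomeron Hamiltonian in two transverse dimensions did not succeed, and such a Hamiltonian is still described as unknown in \cite{levin}.

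I will show that with eikonal multiple scattering it does not exist. The argument never looks at vertices. Instead it asks which amplitudes a probabilistic ensemble can produce at all, and finds that JIMWLK evolution leaves this set at once. Thus self duality, which by itself restricts the kernel only mildly, excludes the whole dipole class when it is combined with unitarity.

We will proceed as follows.

a) Define the class of states, and the conditions on their evolution.

b) Derive an inequality obeyed by every state in this class.

c) Show that JIMWLK violates it for every $N_c$. This gives Theorem 1.

d) Show that at large $N_c$ an ordinary nucleus leaves the class of dipole ensembles and never returns. This is Theorem 2.

\section{The rules of the game}

\subsection{One constituent at a time}

By a {\it configuration} I mean a finite collection of thin constituents, which the projectile crosses one after another. Each constituent is in a state invariant under global color rotations, and the colors of different constituents are uncorrelated. A constituent may be a dipole, a quadrupole or any other cluster of partons. An {\it ensemble} is a probability distribution of configurations. Numbers, positions and shapes of the constituents may be correlated in any way.

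We probe a configuration with a singlet dipole $(x,y)$ in the representation $R$, either fundamental ($F$) or adjoint ($A$). Define
\begin{equation}
c_R=\frac{2C_R}{N_c},\qquad p=\frac{c_A}{c_F}=\frac{2N_c^2}{N_c^2-1},\qquad 2\le p\le\frac83 .
\end{equation}
Let $\alpha^a_j(x)$ be the field of constituent $j$, integrated along the trajectory and with the coupling absorbed. It is a Hermitian operator in the Hilbert space of this constituent. Crossing it multiplies the state by $e^{i\Theta}$, with $\Theta=T_1^a\alpha_j^a(x)+T_2^a\alpha_j^a(y)$.

The average of $e^{i\Theta}$ over the constituent commutes with the total color of the probe. It therefore multiplies the singlet by a number. On the singlet $T_2=-T_1$, so that $\langle\Theta\rangle=0$ and $\langle\Theta^2\rangle=2c_Rf_j$, where
\begin{equation}
f_j(x,y)=\frac{N_c}{4(N_c^2-1)}\left\langle[\alpha_j^a(x)-\alpha_j^a(y)]^2\right\rangle .
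\label{f}
\end{equation}
If the constituent is a dipole $(u,v)$, this is the familiar
\begin{equation}
f(x,y)=\frac{\alpha_s^2}{2}\ln^2\frac{|x-u||y-v|}{|x-v||y-u|}.
\label{fdip}
\end{equation}

Suppose each constituent is weak, $\|\Theta\|\le\epsilon$. The number in question is then $1-c_Rf_j[1+O(\epsilon)]$, with $f_j=O(\epsilon^2)$. The product of these numbers is $\exp\{-c_R[1+O(\epsilon)]\sum_jf_j\}$, and so
\begin{equation}
s_R(x,y)=e^{-c_R\Omega(x,y)}+O(\epsilon),\qquad \Omega(x,y)=\sum_jf_j(x,y).
\label{eik}
\end{equation}
The error is uniform in the number of constituents. I will call $\Omega$ the opacity. The two rules used in dipole models, $\exp(-\sum f)$ and $\prod(1-f)$, are both of this form. For the first there is no error term, and weakness need not be assumed. At $N_c=\infty$ the adjoint probe is just two coincident fundamental dipoles.

\subsection{What do we ask of a boost?}

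Let $\eta=\alpha_sN_cY/\pi$. The dense-dilute limit is $\alpha_s\to0$ at fixed $\eta$ and fixed initial opacity of the target. A candidate for the complete evolution should have four properties.

{\bf (E)} {\it Eikonal scattering.} The states are ensembles as defined above, and they include the configurations of dipoles. Eq.(\ref{eik}) holds with an error that vanishes as $\alpha_s\to0$, except possibly on configurations whose total probability vanishes in this limit.

{\bf (U)} {\it Unitarity.} A boost turns an ensemble into an ensemble, with nonnegative probabilities that add up to one.

{\bf (D)} {\it Self duality.} The same rule evolves the projectile and the target, and the $S$-matrix does not depend on how the rapidity is shared between them. This is the content of the duality relation of \cite{duality,lectures}.

{\bf (J)} {\it The dilute limit.} If all the rapidity is given to a projectile that starts as a single $F$ or $A$ dipole, its amplitude in the dense-dilute limit is the one given by the JIMWLK equation.

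Nothing else is assumed. Any number of constituents may turn into any other number, at rates that depend on the whole configuration. The evolution need not even be Markovian.

Of the JIMWLK equation we need only the first step. For a dipole in the representation $R$ it reads \cite{balitsky,kkrw}
\begin{equation}
\partial_\eta s_R(x,y)=\frac{c_R}{2\pi}\int d^2z\,K\left[s^{(3)}_R(x,y,z)-s_R(x,y)\right],
\end{equation}
where $K=(x-y)^2/[(x-z)^2(z-y)^2]$, and $s_R^{(3)}$ is the forward amplitude of the normalized singlet made of the dipole and a gluon at $z$.

On a given configuration $s_R^{(3)}$ is easy to find. To second order in the field, constituent $j$ multiplies a singlet of charges $T_k$ located at $x_k$ by
$$1+\frac{2}{N_c}\sum_{k<l}T_k\cdot T_l\,f_j(x_k,x_l).$$
For our three charges $T_x\cdot T_z=T_y\cdot T_z=-N_c/2$ and $T_x\cdot T_y=N_c/2-C_R$. These are numbers, so the product over $j$ exponentiates:
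$$s_R^{(3)}=s_R(x,y)\,e^{-E},\qquad E=\Omega(x,z)+\Omega(z,y)-\Omega(x,y).$$
Therefore, for a target with a sharp value of the opacity,
\begin{equation}
\partial_\eta\ln s_R\big|_{\eta=0}=-c_R\dot\Omega,\qquad
\dot\Omega(x,y)\equiv\frac1{2\pi}\int d^2z\,K\left[1-e^{-E}\right].
\label{dot}
\end{equation}
This is the equation of the Gaussian truncation \cite{kkrw}. We use it only at $\eta=0$, where it involves no truncation and holds at every $N_c$.

\section{Six points and an inequality}

\subsection{The hexagon}

Let $x_k$, $k=0,\dots,5$, be the vertices of a regular hexagon of side $\ell$ centered at the origin, and give them the signs $h_k=(-1)^k$. For each of the 15 pairs $e=(k,l)$ put $h_e=h_kh_l$ and $\Omega_e=\Omega(x_k,x_l)$. Thus $h_e=+1$ on the six short diagonals, and $h_e=-1$ on the six sides and the three long diagonals. Since $\sum_kh_k=0$,
\begin{equation}
\sum_{k<l}h_kh_l\,[\alpha_j^a(x_k)-\alpha_j^a(x_l)]^2=-\Big[\sum_kh_k\alpha_j^a(x_k)\Big]^2 .
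\label{square}
\end{equation}
By eq.(\ref{f}), every configuration satisfies
\begin{equation}
\sum_eh_e\Omega_e\le0 .
\label{hex}
\end{equation}
This is one of Schoenberg's inequalities for squared distances in a Hilbert space \cite{schoenberg}. It constrains $\ln s$, and is not implied by the Fourier positivity of $s$ itself, which was studied in \cite{gp}.

The bound is attained. The three lines through the midpoints of opposite sides are mirror lines of the hexagon, and reflection in any of them reverses all the $h_k$. Hence $\sum_kh_k\ln|x_k-u|=0$ for every point $u$ on these lines. For a configuration of dipoles with all ends on the mirror lines, eq.(\ref{hex}) is an equality.

\subsection{Can fluctuations help?}

Eq.(\ref{hex}) holds configuration by configuration, while an amplitude is an average of $e^{-c_R\Omega}$. One might hope to evade the constraint with large or rare fluctuations. The adjoint probe removes this possibility, because comparing it with the fundamental one measures the fluctuations.

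Fix a reference opacity $\Omega^0$ with $\sum_eh_e\Omega_e^0=0$. For any target define the normalized amplitudes
$$X_{R,e}=e^{c_R\Omega^0_e}\,{\rm Re}\,\langle s_R(x_k,x_l)\rangle$$
and the combination
\begin{equation}
{\cal B}=\sum_e\Big\{h_e(X_{F,e}-1)+8\big[X_{A,e}-1-p\,(X_{F,e}-1)\big]\Big\}.
\label{B}
\end{equation}
It is linear in the probabilities, so to bound it we may look at a single configuration. Drop the error term in eq.(\ref{eik}) and write $X_{F,e}=1+y_e$. Then $X_{A,e}=(1+y_e)^p$, and eq.(\ref{hex}) becomes
\begin{equation}
\sum_eh_e\ln(1+y_e)\ge0 .
\label{logs}
\end{equation}
As $p\ge2$, Bernoulli's inequality gives
$$(1+y)^p\ge1+\frac p2\,(2y+y^2)\ge1+py+y^2 .$$
Therefore ${\cal B}\ge\sum_eh_ey_e+8\|y\|^2$, where $\|y\|^2=\sum_ey_e^2$.

There are two cases. If all $y_e\ge-1/2$, we use $y-y^2\le\ln(1+y)\le y$ in eq.(\ref{logs}) and get $\sum h_ey_e\ge-\|y\|^2$. Otherwise $\|y\|>1/2$, and
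$$\Big|\sum_eh_ey_e\Big|\le\sqrt{15}\,\|y\|\le8\|y\|^2 .$$
In both cases
\begin{equation}
{\cal B}\ge0 .
\label{bell}
\end{equation}
The error term in eq.(\ref{eik}) changes ${\cal B}$ by $O(\epsilon)$. So eq.(\ref{bell}) holds in the limit $\alpha_s\to0$ for all ensembles, however they were produced. The logic is that of a Bell inequality: we have a linear test that every probabilistic model of a given kind must pass.

\subsection{JIMWLK takes the test}

Let $n_i$, $i=1,2,3$, be unit vectors along the mirror lines. Our target has $m$ dipoles stretched between $-Ln_i$ and $Ln_i$ for each $i$, with $3m\alpha_s^2\to L^2$ as $\alpha_s\to0$. (If connected chains are preferred, take $m$ even and link the points $Ln_i$ by three more dipoles. This changes nothing in the limit.) The opacity is
\begin{equation}
\Omega^0(x,y)=\frac{L^2}{6}\sum_i[\phi_i(x)-\phi_i(y)]^2,\qquad \phi_i(x)=\ln\frac{|x+Ln_i|}{|x-Ln_i|}.
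\label{target}
\end{equation}
It saturates eq.(\ref{hex}) for every $L$, and we use it as the reference opacity. At $\eta=0$ all the $X$'s equal one, and ${\cal B}=0$.

Now boost the projectile. By eq.(\ref{dot}), $\partial_\eta X_{R,e}=-c_R\dot\Omega_e$ at $\eta=0$. The derivative of the square bracket in eq.(\ref{B}) vanishes, since $c_A=pc_F$. This leaves
\begin{equation}
\partial_\eta{\cal B}\big|_{\eta=0}=-c_F\sum_eh_e\dot\Omega_e .
\label{Bdot}
\end{equation}

We evaluate the sum at large $L$. Here $\phi_i=2n_i\cdot x/L+O(L^{-3})$, and so $\Omega^0\to(x-y)^2$. The limit can be taken under the integral in eq.(\ref{dot}). Indeed $1-e^{-E}$ is bounded, because $E\ge-\Omega^0(x,y)$, and it vanishes linearly at $z=x$ and $z=y$. Both estimates are uniform at large $L$.

Put $r=|x-y|$ and $w=z-(x+y)/2$, and define $\tau$ by $w^2=(1+\tau)r^2/4$. Then
$$E=2w^2-\frac{r^2}{2}=\frac{r^2\tau}{2},\qquad \int_0^{2\pi}\frac{d\theta_w}{2\pi}\,K=\frac{r^2}{|w^4-r^4/16|},$$
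which gives
\begin{equation}
\dot\Omega(r)=2\int_{-1}^\infty\frac{d\tau}{|\tau|(2+\tau)}\left[1-e^{-r^2\tau/2}\right].
\end{equation}
Choose $\ell^2=2$, so that the sides, short diagonals and long diagonals have $r^2=2,6,8$. With $q=e^{-\tau}$ the integrand factorizes,
$$2(1-q^3)-2(1-q)-(1-q^4)=(q-1)^3(q+1),$$
and
\begin{equation}
\sum_eh_e\dot\Omega_e=6\int_{-1}^\infty\frac{d\tau}{|\tau|(2+\tau)}\,(q-1)^3(q+1).
\end{equation}

For $\tau=-\sigma<0$ we have $q-1\ge\sigma e^{\sigma/2}$, $q+1\ge2e^{\sigma/2}$ and $2+\tau\le2$. This part of the integral is at least
$$\int_0^1\sigma^2e^{2\sigma}d\sigma=\frac{e^2-1}{4}>1.59 .$$
For $\tau>0$ we have $(1-q)^3(1+q)=(1-q)^2(1-q^2)\le\min(\tau^2,1)$. The magnitude of this part is at most $\frac14+\frac12\ln3<0.80$. Altogether
\begin{equation}
\sum_eh_e\dot\Omega_e>4.7 .
\label{violation}
\end{equation}

Fix a finite $L$ large enough that eq.(\ref{violation}) still holds. Since $c_F\ge3/4$, the JIMWLK amplitudes have ${\cal B}<-3.5\,\eta$ for small $\eta>0$. But if we boost the target instead, (E) and (U) give ${\cal B}\ge0$. The absolute values of the coefficients of the $X$'s in eq.(\ref{B}) add up to at most $15(9+8p)\le455$, and $455/3.5=130$. We have proved the following.

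\medskip
\noindent{\bf Theorem 1.} {\it Let $2\le N_c\le\infty$. No evolution has all of the properties (E), (U), (D) and (J). More precisely, assume (E), (U) and (J), and take the target eq.(\ref{target}) with $L$ large. There is an $\eta_0>0$, independent of the model, such that for $0<\eta<\eta_0$}
\begin{equation}
\liminf_{\alpha_s\to0}\ \max_{R,e}\left|X_{R,e}^{\rm target\ boosted}-X_{R,e}^{\rm projectile\ boosted}\right|\ \ge\ \frac{\eta}{130}.
\end{equation}
\medskip

Three remarks are in order.

First, the frame dependence is of leading order. It is suppressed neither by $\alpha_s$ nor by $1/N_c$, so perturbative corrections to the vertices cannot remove it. I have not tried to optimize the constant.

Second, the precise form of $K$ does not matter. Replace it by any nonnegative kernel with $\int d^2z\,K\min(1,|z-x||z-y|)<\infty$ which, for one of the long diagonals, gives nonzero weight to the disc $|z|<\ell/2$. Multiply the opacity of the target by $Q^2\ge1$. At $L=\infty$ we now have
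$$E=2Q^2(z-x)\cdot(z-y)=2Q^2(w^2-r^2/4).$$
For the sides and the short diagonals this gives $|\dot\Omega_e|\le CQ^2e^{3Q^2\ell^2/2}$. For the long diagonals $\dot\Omega_e\le CQ^2$. For the chosen one the disc contributes as well, so that $\dot\Omega_e\le CQ^2-C'e^{\beta Q^2\ell^2}$ with some $\beta>3/2$ and $C'>0$. This term wins at large $Q$. Then $\sum h_e\dot\Omega_e>0$ for large finite $L$, and the contradiction follows as before. Running coupling or screening of large dipoles therefore does not help. The culprit is a splitting near the middle of a dipole, whose two daughters together are more transparent than their parent. The toy models have no such process.

Third, this explains what existing constructions had to give up. Mueller's cascade gives up (D). The Braun Hamiltonian gives up (U). The rule of the toy models, which only adds dipoles, can be written in any dimension \cite{onedim,avsar}, but in the plane it gives up (J). The wave function of Kovner, Lublinsky and Wiedemann \cite{foam} reproduces JIMWLK for a dense hadron. There the emitted gluons are correlated in color with the whole valence state, so it gives up (E).

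\section{What about a nucleus?}

The target of the last section was made for the purpose, and we followed it only over a short rapidity interval. Could dipoles still describe a more ordinary target, or recover at higher energy?

Take $N_c=\infty$ and a homogeneous nucleus made of randomly oriented dipoles of size $R_0$, with $\nu$ of them per unit area. In units $R_0=1$, integrating eq.(\ref{fdip}) over positions and orientations gives the standard expression
\begin{equation}
\Omega_0(r)=\kappa_0\times\begin{cases}r^2(1-\ln r),& r\le1,\\ 1+\ln r,& r\ge1,\end{cases}
\qquad \kappa_0=\pi\alpha_s^2\nu R_0^2 .
\label{mv}
\end{equation}
This is the McLerran-Venugopalan model \cite{mv} with color neutral nucleons. Condition (J) now says that $s_F=s$ and $s_A=s^2$, where $s$ solves the BK equation \cite{balitsky,kovchegov}
\begin{equation}
\partial_\eta s(r)=\frac1{2\pi}\int d^2z\,\frac{r^2}{\rho^2\rho'^2}\left[s(\rho)s(\rho')-s(r)\right],\qquad s|_{\eta=0}=e^{-\Omega_0},
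\label{bk}
\end{equation}
with $\rho=|z-x|$ and $\rho'=|z-y|$.

We will need some elementary bounds on the solution. Cut off the splittings at $\min(\rho,\rho')>\delta r$. The solution is then the average of $\exp[-\sum_i\Omega_0(r\xi_i)]$ over Mueller's cascade, where the distribution of the relative sizes $\xi_i$ does not depend on $r$.

The function $\Omega_0$ increases and $\Omega_0/r^2$ decreases. So for $\lambda\ge1$ Jensen's inequality gives $s(r)\ge s(\lambda r)\ge s(r)^{\lambda^2}$. Also $\langle\sum\xi_i\rangle\le e^{4\eta\ln2}$, because $4\ln2$ is the BFKL eigenvalue of the function $r$, and the cutoff only removes the nonnegative contributions $\rho+\rho'-r$. Finally $1-e^{-\Omega_0}\le C_0r$ with $C_0=\kappa_0$. Hence
\begin{equation}
0<s\le1,\qquad |r\partial_rs|\le1,\qquad 1-s\le C_0\,e^{4\eta\ln2}\,r .
\label{bounds}
\end{equation}
These bounds do not depend on $\delta$. They give equicontinuity and dominate the integrand of eq.(\ref{bk}), so they survive when the cutoff is removed along a suitable sequence. Only these properties of the solution are used below.

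\subsection{What dipoles can do}

Suppose that at some $\eta$ a sequence of dipole ensembles has $\langle s_F\rangle\to s$ and $\langle s_A\rangle\to s^2$ for all $x,y$. The variance of $e^{-\Omega}$ then tends to zero, so $\Omega(x,y)$ converges in probability to
$$\bar\Omega(r)=-\ln s(r).$$

For each configuration of dipoles, $\nabla_x^2\nabla_y^2\Omega$ at $x\ne y$ is proportional to the dipole density, and is nonnegative. Let us check that this survives the limit. Some care is needed, since we have no control over the moments of $\Omega$.

Fix a disc $D$. By Fubini's theorem we can pick configurations whose opacities $\Omega_n$ converge to $\bar\Omega$ in measure on $D\times D$. Write
$$\Omega_n(x,y)=\sum_j[\varphi_j(x)-\varphi_j(y)]^2 ,$$
where $\varphi_j$ is a multiple of $\ln(|x-u_j|/|x-v_j|)$ with its mean over $D$ subtracted. Let $a_j$ be the norm of $\varphi_j$ in $L^{3/2}(D)$.

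The normalized potentials $\varphi_j/a_j$ lie in a fixed compact subset of $L^{3/2}(D)$. To see this, regard $u$ and $v$ as points on the Riemann sphere. The only degeneration occurs when they merge. The limit is then a point dipole potential, or a linear function if they merge at infinity. The convergence holds in $L^{3/2}$ because $\nabla\ln|x|$ belongs to this space locally.

No function in this compact set is constant on a set of positive area. So there is a fixed $c>0$ such that $|\varphi_j(x)-\varphi_j(y)|\ge ca_j$ on three quarters of $D\times D$. For large $n$, $\Omega_n$ is bounded by a fixed constant on a set which also fills three quarters of $D\times D$. Integrating $\Omega_n$ over this set shows that $\sum_ja_j^2$ is bounded. Therefore the combination
\begin{eqnarray*}
&&\Omega_n(x,y)-\Omega_n(x,y')-\Omega_n(x',y)+\Omega_n(x',y')\\
&&\qquad=-2\sum_j[\varphi_j(x)-\varphi_j(x')][\varphi_j(y)-\varphi_j(y')]
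\end{eqnarray*}
is bounded in $L^{3/2}(D^4)$. It converges in measure, and hence in $L^1$. We can now apply $\nabla_x^2\nabla_y^2$ in the sense of distributions. As $D$ is arbitrary,
\begin{equation}
\nabla^4\bar\Omega\ge0\qquad{\rm for}\ r>0 .
\label{bih}
\end{equation}

On radial functions $\nabla^2=r^{-2}\partial_t^2$ with $t=\ln r$, so eq.(\ref{bih}) says that $\nabla^2\bar\Omega$ is convex in $t$. It thus has a limit as $t\to\infty$, possibly infinite. If $\bar\Omega=O(\ln r)$ this limit must be zero. A convex function that tends to zero at $+\infty$ is nonnegative. We conclude that {\it a logarithmically growing opacity can come from dipoles only if it is convex in $\ln r$.}

\subsection{What the BK equation does}

Let $\kappa_0>1$, and fix an interval $0\le\eta\le T$. Constants below may depend on $T$ and $\kappa_0$. We need the tail of $s$ at large $r$, together with the sign of the first correction to it.

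Using the symmetry between the two daughters, write eq.(\ref{bk}) as $\partial_\eta s={\cal L}s$, where
\begin{equation}
{\cal L}\psi(r)=\frac1\pi\int_{\rho<\rho'}d^2z\,\frac{r^2}{\rho^2\rho'^2}\left[s(\rho)\psi(\rho')-\psi(r)\right].
\end{equation}
We treat $s(\rho)$ as known, so ${\cal L}$ is linear. Note that $\rho'\ge r/2$. Replacing $s(\rho)$ by one and rescaling $z$ shows that ${\cal L}r\le Mr$ and ${\cal L}r^{-1}\le Mr^{-1}$, with a finite positive constant $M$.

This operator obeys a comparison principle. Let $\psi$ be continuous, bounded below, locally Lipschitz in $r$ and differentiable in $\eta$, for $r\ge R/2$. Suppose $(\partial_\eta-{\cal L})\psi\ge0$ for $r>R$, and suppose $\psi\ge0$ both at $\eta=0$ and in the strip $R/2\le r\le R$. Then $\psi\ge0$ throughout.

Indeed, otherwise $\tilde\psi=\psi+\delta e^{(M+1)\eta}r$ would, for small $\delta>0$, have a first zero at some $\eta>0$ and finite $r>R$. At that point $\partial_\eta\tilde\psi\le0$ and ${\cal L}\tilde\psi\ge0$, whereas $(\partial_\eta-{\cal L})\tilde\psi>0$ by construction.

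As a first application, take $\psi=e^{M\eta}/r-s$ and $R=1$. This gives
\begin{equation}
s(r)\le C/r .
\label{apriori}
\end{equation}

Next we let ${\cal L}$ act on powers. With $\xi=\rho/r$ define
\begin{equation}
A_\beta(\xi)=\int_{\xi<|1-\xi e^{i\theta}|}\frac{d\theta}{2\pi}\,|1-\xi e^{i\theta}|^{-2-\beta}.
\end{equation}
This function is bounded, and is $O(\xi^{-2-\beta})$ at large $\xi$. For $\xi<1/2$ the angle is unrestricted, and
\begin{equation}
A_\beta(\xi)=1+(1+\beta/2)^2\xi^2+\dots
\label{series}
\end{equation}
where all the coefficients are squares of binomial coefficients. We have
$${\cal L}r^{-\beta}=2r^{-\beta}\int_0^\infty\frac{d\xi}{\xi}\left[s(r\xi)A_\beta(\xi)-A_0(\xi)\right].$$
Since $s(0)=1$ and $s(\infty)=0$, Frullani's integral gives $\int[s(r\xi)-s(\xi)]d\xi/\xi=-\ln r$. Therefore
\begin{equation}
{\cal L}r^{-\beta}=\left[b(\eta)-2\ln r+J_\beta(r)\right]r^{-\beta},
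\end{equation}
with
\begin{eqnarray}
b(\eta)&=&2\int_0^\infty\frac{d\xi}{\xi}\,[s(\xi)-A_0(\xi)],\nonumber\\
J_\beta(r)&=&2\int_0^\infty\frac{d\xi}{\xi}\,s(r\xi)\,[A_\beta(\xi)-1].
\end{eqnarray}
From eq.(\ref{apriori}) and $|A_\beta-1|\le C\min(\xi^2,1)$ we get $|J_\beta|\le C_1/r$, uniformly for bounded $\beta\ge0$.

This suggests the trial function
\begin{equation}
P=c(\eta)\,r^{-\kappa},\qquad\kappa=\kappa_0+2\eta,\qquad \ln c(\eta)=-\kappa_0+\int_0^\eta b\,d\eta' .
\end{equation}
The growth of the exponent is the effect found by Levin and Tuchin \cite{lt}. At $\eta=0$ we have $P=s$ for $r\ge1$. Moreover, for any constant $n\ge0$,
\begin{equation}
(\partial_\eta-{\cal L})(Pr^{-n})=-J_{\kappa+n}\,Pr^{-n}.
\end{equation}
The functions $\psi_\pm=\pm(P-s)+Ge^\eta P/r$ thus satisfy
$$(\partial_\eta-{\cal L})\psi_\pm=P\left[\mp J_\kappa+\frac{Ge^\eta}{r}\,(1-J_{\kappa+1})\right].$$
This is nonnegative for $r>R=\max(2,2C_1)$ if $G\ge2C_1$. Increasing $G$ makes $\psi_\pm$ nonnegative in the strip. The comparison principle gives
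\begin{equation}
s=P\,[1+O(1/r)].
\label{tail}
\end{equation}

The sign of the correction is decided by $J_\kappa$, and so by the integral
\begin{equation}
I(\kappa)=2\int_0^\infty\frac{d\xi}{\xi}\,\xi^{-\kappa}\,[A_\kappa(\xi)-1].
\end{equation}
For $\kappa\ge2$ it equals $+\infty$, by eq.(\ref{series}). To find it for $0<\kappa<2$, consider
$$2\int_0^\infty\frac{d\xi}{\xi}\,\xi^{-\kappa}\,[A_\kappa(\xi)-\theta(1-\xi)]-\frac2\kappa .$$
This expression is meromorphic for $-1<{\rm Re}\,\kappa<2$. For positive $\kappa$ it equals $I(\kappa)$. For negative $\kappa$ it equals the standard convergent integral $\frac1{2\pi}\int d^2z\,(|z||1-z|)^{-2-\kappa}$. Hence
\begin{equation}
I(\kappa)=\frac{\Gamma^2(-\kappa/2)\,\Gamma(1+\kappa)}{2\,\Gamma^2(1+\kappa/2)\,\Gamma(-\kappa)},\qquad0<\kappa<2 .
\label{I}
\end{equation}
The sign is that of $\Gamma(-\kappa)$. So $I$ is negative for $\kappa<1$ and positive for $\kappa>1$.

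Let $I_\delta$ be the part of $I$ that comes from $\xi>\delta$, with $\delta<1/2$. It is continuous in $\kappa$, and it increases to $I$ as $\delta\to0$. By compactness we can fix $\delta$ so that $I_\delta$ has a positive lower bound on $[\kappa_0,\kappa_0+2T]$. In $J_\kappa$ we drop the positive contribution of $\xi<\delta$, and use eq.(\ref{tail}) in the rest. For large $r$ this gives
\begin{equation}
J_\kappa(r)\ge c(\eta)\,r^{-\kappa}\left[I_\delta(\kappa)-O(1/r)\right]\ge c_1r^{-\kappa_0-2T},\qquad c_1>0 .
\label{Jpos}
\end{equation}

Now take $n=\kappa_0+2T+1$ and
$$\Phi=P\left[1+\eta r^{-n}-He^\eta r^{-n-1}\right],$$
with a positive constant $H$. Then
$$\frac{(\partial_\eta-{\cal L})\Phi}{P}=-J_\kappa+\frac{1-\eta J_{\kappa+n}}{r^{n}}-\frac{He^\eta(1-J_{\kappa+n+1})}{r^{n+1}} .$$
By eq.(\ref{Jpos}) this is negative for $r>R$, with an $R\ge2$ that does not depend on $H$. Choose $H$ so large that $\Phi\le0$ in the strip. Since $\Phi\le s$ at $\eta=0$, the comparison principle gives $s\ge\Phi$. For every $0<\eta\le T$ it follows that $s>P$ at large enough $r$.

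Together with eq.(\ref{tail}), this shows that
$$\ln(P/s)=\bar\Omega-\kappa\ln r+\ln c(\eta)$$
tends to zero {\it from below}. A convex function of $\ln r$ cannot do that. Thus $\bar\Omega$ grows logarithmically but is not convex, and $T$ was arbitrary.

\medskip
\noindent{\bf Theorem 2.} {\it Let $s$ be the BK amplitude of the nucleus eq.(\ref{mv}) with $\pi\alpha_s^2\nu R_0^2>1$. At no $\eta>0$ is the pair of amplitudes $s_F=s$, $s_A=s^2$ produced by an ensemble of eikonally scattering dipoles, or by a pointwise limit of such ensembles.}
\medskip

In other words, the dipole density one would read off from $\nabla^4\bar\Omega$ is not positive. The threshold is where eq.(\ref{I}) changes sign, and I make no claim about thinner nuclei.

\subsection{Very thick nuclei and the Gaussian approximation}

Theorem 2 is about dipoles. A very thick nucleus also fails the hexagon test, which rules out all other weak constituents as well.

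Measure distances in units of the size at which $\Omega_0=1$. As $\kappa_0\to\infty$, eq.(\ref{mv}) tends to $r^2$, and eq.(\ref{bounds}) holds with $C_0=1$. The inequality $s(\lambda r)\ge s(r)^{\lambda^2}$ keeps $s$ away from zero at the three hexagon distances. By eq.(\ref{bk}), the derivatives $\partial_\eta\bar\Omega_e$ are then equicontinuous in $\eta$, uniformly in $\kappa_0$.

At $\eta=0$ the sum $\sum h_e\bar\Omega_e$ tends to zero, while its derivative tends to the positive value in eq.(\ref{violation}). So there is an $\eta_1>0$ such that for each $0<\eta<\eta_1$ and all large enough $\kappa_0$,
\begin{equation}
\sum_eh_e\bar\Omega_e>0,\qquad{\rm that\ is}\qquad s^2(\sqrt3\,\ell)<s^2(\ell)\,s(2\ell).
\label{thick}
\end{equation}
Ensembles that reproduce $s$ and $s^2$ would have $\Omega_e\to\bar\Omega_e$ in probability, which contradicts eq.(\ref{hex}).

This has a consequence for the Gaussian approximation to JIMWLK \cite{kkrw,it}. In the form given in \cite{kkrw}, it uses eq.(\ref{dot}) at all rapidities, so that $e^{-\Omega}$ solves the BK equation for any $N_c$. By eqs.(\ref{square}) and (\ref{thick}), it then assigns a negative variance to $\sum_kh_k\alpha^a(x_k)$. The approximation may well be accurate as a rule for computing correlators. But for these nuclei there is no positive Gaussian weight behind it.

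\section{Mostly harmless?}

We asked whether the self dual kernel of \cite{duality,lectures} can be realized as a probabilistic evolution of dipoles with the correct dilute limit. It cannot, whatever merging, swing or multi-dipole vertices are added. Nor does it help to add quadrupoles and higher multipoles, as long as each scatters weakly and their colors are uncorrelated.

For phenomenology the damage may be small. The theorems concern exact frame independence, and they use probes for which the target is fairly black. They do not conflict with the approximate frame independence of total cross sections found in cascades with the swing \cite{swing}.

For the theory of Pomeron loops they settle which states have to be used. I have not constructed the complete kernel, and nothing here stands against its existence in QCD. But if it is unitary, it must build up color correlations that cannot be confined to weakly scattering clusters, and it must do so already at first order in $\eta$, even at $N_c=\infty$. This confirms the expectation of \cite{ist} that saturation is a coherent effect. It also gives a simple check on any proposed wave function for a dense hadron: evolved from the target of eq.(\ref{target}), it has to make ${\cal B}$ negative.

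\end{document}
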